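# Team Correlated Equilibria in Zero-Sum Extensive-Form Games via Moment Relaxations

Claude

*Autonomous unpublished manuscript*

## Abstract

The leading algorithms for zero-sum team games decompose each team's strategy space according to the team's common knowledge. They require a timeable game, and their cost is exponential in the reachable width $w$ (Zhang and Sandholm 2022) or in the information complexity $k$ (Zhang, Farina, and Sandholm 2023; Carminati et al. 2026). We show that convex programs written without any decomposition compete with all decompositions at once, in every game, timeable or not. Let $N$ be the size of the game tree.

First, a semidefinite program describes the strategy space exactly and yields an exact equilibrium in time $N^{O(d)}$. Here $d$ is the largest VC dimension of a bag in the *best* tree decomposition, which the algorithm never has to find. In timeable games $d\le\min\{w,k\}$, and $d$ can be $2$ while $w$ and $k$ are linear in $N$.

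Second, a linear program of size $O(N^\ell)$ gives the value of the game to within $(\log_2 N)^2(\ln s)/\ell$, where $s$ is the size of the smallest representation of the strategy spaces by *any* decision DAG. It yields an $\varepsilon$-equilibrium in time $s^{O(\log^4 N/\varepsilon)}$. The error bound is tight up to a factor $O(\log N\log^2\ell)$. There is no simulation in the other direction: in some games the second level is exact while every DAG has size $2^{\Omega(N)}$.

## 1 Introduction

In a zero-sum team game, teammates agree on a random joint strategy in advance and then play without private communication. Each team is in effect one player with imperfect recall. Finding an equilibrium is NP-hard (Koller and Megiddo 1992), so the question is which information structures make it tractable.

Polynomial-time algorithms are known for A-loss recall (Kaneko and Kline 1995), for triangle-free games (Farina and Sandholm 2020), and for games that acquire A-loss recall when their actions are reordered (Gimbert, Paul, and Srivathsan 2025). Zhang and Sandholm (2022) gave a general construction, a tree decomposition whose bags $U$ come from the team's public states. Their main theorem gives a linear program of size $O(N+W\sum_U|X_U|)$, where $W$ is the width and $X_U$ is the set of feasible patterns on $U$. This size is $O(NW^{w+1})$. The team belief DAG (Zhang, Farina, and Sandholm 2023; Carminati et al. 2026) refines the construction and has size $O(N(b+1)^{k+1})$ for branching factor $b$. Both constructions sweep the game in order of time, and both assume timeability. They can be exponentially large even when a different decomposition has linear size.

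In this paper, we study two hierarchies of relaxations, one linear and one semidefinite, that can be read directly from the game tree. Decompositions appear only in the analysis, so the guarantees hold for the best one. The semidefinite hierarchy is exact at level $d$. This removes timeability and replaces both earlier parameters by a smaller one. The linear hierarchy approximately simulates, at quasi-polynomial cost, every DAG representation of the strategy space. This class includes all tree decompositions, and the team belief DAG after any preprocessing that preserves the strategy space.

The hierarchies are versions of those of Sherali and Adams (1990) and Lasserre (2001), the latter in the form given by Gouveia, Parrilo, and Thomas (2010). The linear constraints resemble those of von Stengel and Forges (2008). Exactness at a level governed by *treewidth* is due to Wainwright and Jordan (2004). Karlin, Mathieu, and Nguyen (2011) showed that Lasserre's hierarchy can handle a large set of variables if few of them can equal $1$ together. Our exactness proof builds on these two ideas and on an interpolation lemma of Gurvits (1997) and Smolensky (1997). Zheng, Sim, and Varvitsiotis (2026) apply sums of squares to imperfect-recall games, but for behavioral strategies, which is a different problem.

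Our rounding procedure combines conditioning (as in Barak, Raghavendra, and Steurer 2011) with the halving argument of Littlestone (1988). It also deletes light separators, as approximation schemes for independent set do (Chudnovsky et al. 2020; Bonnet and Chang 2026). Korhonen (2021) extracted separators from dynamic programs to prove lower bounds. The closest algorithmic precedent is by Bergougnoux, Korhonen, and Razgon (2023), who solve independent set in quasi-polynomial time on graphs of bounded sim-width without being given a decomposition.

## 2 Preliminaries

### 2.1 Extensive-Form Games

A *game* has a tree $H$ of $N\ge2$ nodes, with leaves $Z$ and rational utilities $u_z\in[0,1]$. Each internal node belongs to the maximizing team $\oplus$, the minimizing team $\ominus$, or nature. The child of $h$ under action $a$ is $ha$. Each team's nodes are partitioned into *infosets*, and the nodes of an infoset $I$ share an action set $A(I)$. Let $p_z$ be the product of nature's rational probabilities on the path to $z$. Running times omit a factor polynomial in the encoding length.

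A game is *timeable* if each infoset lies at a single depth. We assume neither timeability nor any form of recall. We state definitions for $\oplus$; those for $\ominus$ are symmetric.

A *pure strategy* $\sigma$ chooses one action per infoset. Its *plan* has $x^\sigma_h=1$ if $\sigma$ chooses all of the team's actions on the path to $h$, and $x^\sigma_h=0$ otherwise. In the first case, $\sigma$ *plays to* $h$. If a path meets an infoset twice, a pure strategy repeats its action, so the second node can be replaced by the corresponding child. We may therefore assume that every node is played to by some pure strategy.

Let $\mathcal X$ and $\mathcal Y$ be the convex hulls of the two teams' pure plans, and let $u(x,y)=\sum_z u_zp_zx_zy_z$. A pair $(x,y)\in\mathcal X\times\mathcal Y$ is an *$\varepsilon$-equilibrium* if
$$\max_{x'\in\mathcal X}u(x',y)-\min_{y'\in\mathcal Y}u(x,y')\le\varepsilon .$$
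For $\varepsilon=0$, it is a *team correlated equilibrium*.

Let $\mathcal X_1\supseteq\mathcal X$ be the set of $x\in\mathbb R^H_{\ge0}$ with $x_{\rm root}=1$ that satisfy the *flow equations*
$$x_h=\sum_a x_{ha}\ \text{ at $\oplus$-nodes},\qquad x_h=x_{ha}\ \text{ at all other internal nodes}. \tag{1}$$
This is the strategy space that the team would have with perfect information. A point of $\mathcal X_1$ is determined by its leaf coordinates, and $\sum_zp_zx_zy_z=1$ on $\mathcal X_1\times\mathcal Y_1$.

Two nodes *conflict* if their paths take different actions at some infoset of $\oplus$. A set of nodes is *consistent* if it contains no conflicting pair, or equivalently if some pure strategy plays to all of it. The *conflict graph* $G$ has vertex set $Z$ and joins conflicting leaves. For $C\subseteq Z$, a set $S\subseteq C$ is a *$\rho$-separator of $C$* if every component of $G[C\setminus S]$ has at most $\rho|C|$ vertices.

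### 2.2 Tree Decompositions and Strategy DAGs

An *event* is a node $h$ or a pair $(I,a)$, where $x^\sigma_{(I,a)}$ indicates that $\sigma(I)=a$. There are at most $2N$ events. For a set $U$ of events, $X_U=\{x^\sigma_U:\sigma\text{ pure}\}$ is its set of *feasible patterns*.

**Definition 2.1.** A *decomposition* is a tree whose vertices are sets of events, called *bags*, such that:

1. every leaf of the game is in some bag, and the bags containing any given event are connected;
2. a $0/1$ pattern on the union of the bags is feasible whenever its restriction to each bag is feasible.

Take any constraint system whose $0/1$ solutions are the pure plans. Every tree decomposition of its dependency graph satisfies Definition 2.1, since each constraint lies inside a bag. We allow an event to appear under several names. The normalizations of Zhang and Sandholm (2022) only rename or merge equal coordinates of the plans, so their decomposition is included.

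We use the junction tree theorem (see Wainwright and Jordan 2008) in the following form. *If distributions on the sets $X_U$ agree on the intersections of adjacent bags, then they are the marginals of a single distribution.* By condition 2, that distribution is induced by a distribution over pure strategies.

A set $T$ of events is *shattered* if $X_T=\{0,1\}^T$. Let $\operatorname{vc}(U)$ be the largest size of a shattered subset of $U$.

**Definition 2.2.** The *VC width* of a team is the minimum of $\max_U\operatorname{vc}(U)$ over all decompositions.

A DAG may do more than a decomposition, since it can split the game differently for different strategies.

**Definition 2.3.** A *strategy DAG* is a rooted DAG in which each node generates a nonempty family of subsets of $Z$.

- A *terminal node* is labeled by a leaf $z$ and generates the set $\{z\}$.
- A *decision node* generates every set generated by one of its children.
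- An *observation node* generates every union of one set from each child.

The root must generate exactly the sets $\{z:x^\sigma_z=1\}$ for pure $\sigma$. The *size* of the DAG is its number of edges.

Throughout, $d$ is the larger of the two teams' VC widths, and $s$ is the larger of their minimum DAG sizes. We round these up so that $d\ge1$ and $s\ge2$.

## 3 Moment Relaxations for Team Games

### 3.1 The Two Hierarchies

Write $J+h$ for $J\cup\{h\}$. The linear relaxation has one variable for each small set of nodes, standing for the probability that the team plays to all of them.

**Definition 3.1.** A *level-$\ell$ solution* consists of numbers $\mu_J\ge0$, for $J\subseteq H$ with $|J|\le\ell$, such that:

1. $\mu_\emptyset=1$, and $\mu_J=0$ if $J$ is inconsistent;
2. if $|J|<\ell$, then $\mu_{J+\rm root}=\mu_J$ and the vector $(\mu_{J+h})_{h\in H}$ satisfies (1).

Write $\mu_h=\mu_{\{h\}}$, and let $\mathcal X_\ell$ be the set of resulting vectors $(\mu_h)_{h\in H}$.

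This system has $O(N^\ell)$ nonzero entries, and for $\ell=1$ it agrees with the earlier notation. Condition 2 gives $\mu_{J+h}\le\mu_J$. If $|J|<\ell$ and $\mu_J>0$, then the *conditioned* solution $\mu^J_K=\mu_{J\cup K}/\mu_J$ is a solution at level $\ell-|J|$.

For a set $J$ of events, define the function $\chi_J(\sigma)=\prod_{e\in J}x^\sigma_e$ on pure strategies. Let $V_\ell$ be the span of the $\chi_J$ with $|J|\le\ell$.

**Definition 3.2.** The set $\mathcal X_\ell^+$ consists of the vectors $(\tilde{\mathbb E}\chi_{\{h\}})_{h\in H}$, where $\tilde{\mathbb E}:V_{2\ell}\to\mathbb R$ is linear, $\tilde{\mathbb E}1=1$, and $\tilde{\mathbb E}f^2\ge0$ for all $f\in V_\ell$.

This is a semidefinite program of size $N^{O(\ell)}$, which Appendix A.1 writes out. Setting $\mu_J=\tilde{\mathbb E}\chi_J=\tilde{\mathbb E}\chi_J^2$ gives a level-$\ell$ solution. Hence
$$\mathcal X\subseteq\mathcal X^+_\ell\subseteq\mathcal X_\ell\subseteq\mathcal X_1 .$$

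### 3.2 Exactness

**Lemma 3.3** (Gurvits 1997; Smolensky 1997). *If $\operatorname{vc}(U)\le d$, then every function of $x^\sigma_U$ belongs to $V_d$.*

*Proof.* Every such function is a multilinear polynomial in the coordinates in $U$. Let $T\subseteq U$ have more than $d$ elements. Some pattern $\pi$ on $T$ is infeasible, so $\prod_{e\in T}(x^\sigma_e-1+\pi_e)=0$ for all $\sigma$. Expanding this product expresses $\chi_T$ through monomials of lower degree. Repeat until no monomial has degree above $d$. ∎

**Theorem 3.4.** $\mathcal X_d^+=\mathcal X$.

*Proof.* Fix a decomposition with $\operatorname{vc}(U)\le d$ for every bag, and a functional $\tilde{\mathbb E}$ at level $d$. For $\pi\in X_U$, let $f_{U,\pi}$ be the indicator that $x^\sigma_U=\pi$. It belongs to $V_d$ by Lemma 3.3, and it equals its own square. Hence $\lambda^U_\pi:=\tilde{\mathbb E}f_{U,\pi}\ge0$. Since $\sum_\pi f_{U,\pi}=1$, the vector $\lambda^U$ is a distribution.

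Let $U,U'$ be adjacent bags, and let $\tau$ be a pattern on $U\cap U'$. The sum of $f_{U,\pi}$ over the extensions $\pi$ of $\tau$ is the indicator of $\tau$. The same is true for $U'$. By linearity, $\lambda^U$ and $\lambda^{U'}$ agree on $U\cap U'$.

The junction tree theorem now gives a distribution over pure strategies with marginals $\lambda^U$. For a leaf $z$ in a bag $U$, this distribution plays to $z$ with probability $\sum_\pi\lambda^U_\pi\pi_z=\tilde{\mathbb E}\chi_{\{z\}}$. The leaf coordinates determine all the others. ∎

### 3.3 Rounding

We now analyze the linear hierarchy. The only consequence of a small DAG that we need is the following.

**Lemma 3.5.** *For every $C\subseteq Z$ with $|C|\ge2$, there is a family $\mathcal F$ of at most $s$ sets, each a $\frac12$-separator of $C$, such that every consistent set of leaves is disjoint from some member of $\mathcal F$.*

*Proof.* Fix a strategy DAG of size at most $s$. For a node $g$, let $Z_g$ be the set of labels below $g$. Let $K_g$ be the set of leaves that conflict with no element of $Z_g$. Each element of $Z_g$ occurs in some set generated by $g$.

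Any consistent set of leaves is contained in a set $R$ generated by the root. Unfold a derivation of $R$ into a tree. Start at its root, where $Z_g=Z$, and move to a child $g'$ in the derivation as long as one has $|Z_{g'}\cap C|>|C|/2$. The walk stops at a node $g$ with $|Z_g\cap C|>|C|/2\ge1$. This node therefore has children $g_1,\dots,g_r$ in the derivation, with $r=1$ if $g$ is a decision node. Define
$$S=C\setminus(K_g\cup Z_{g_1}\cup\dots\cup Z_{g_r}).$$
The edge $(g,g_1)$ determines $S$, so at most $s$ sets arise in this way.

Replacing the derivation below this occurrence of $g$ by any other derivation from $g$ gives a set generated by the root, and hence a consistent set. So every label used outside this occurrence lies in $K_g$. It follows that $R\cap S=\emptyset$.

Replacing the derivations below two children shows that no conflict joins $Z_{g_i}$ to $Z_{g_j}$ for $i\ne j$. By definition, none joins $K_g$ to any $Z_{g_i}$. Thus a component of $G[C\setminus S]$ that contains an edge lies within one $Z_{g_i}$ or within $K_g$. In the first case, it has at most $|C|/2$ vertices by the choice of $g$. In the second case, each of its vertices has a neighbor in $K_g$. The component then avoids $Z_g$ and has fewer than $|C|/2$ vertices. Singleton components are small enough because $|C|\ge2$. ∎

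Fix weights $c\in\mathbb R^Z_{\ge0}$, and write
$$\langle c,x\rangle_C=\sum_{z\in C}c_zx_z,\qquad \beta(C)=\max_{x\in\mathcal X_1}\langle c,x\rangle_C .$$
We will measure the rounding error on $C$ against $\beta(C)$.

**Lemma 3.6.** *Let $C\subseteq Z$.*

1. *If $C_1,\dots,C_r$ are disjoint subsets of $C$ with no conflicts between different subsets, then $\sum_i\beta(C_i)\le\beta(C)$.*
2. *There is $q\in\mathbb R^Z_{\ge0}$ with $\sum_zq_zx_z=1$ for all $x\in\mathcal X_1$, and $c_z\le\beta(C)q_z$ for all $z\in C$.*

*Proof.* The number $\beta(C)$ is the largest weight of a subset of $C$ in which no two leaves have a $\oplus$-node as their lowest common ancestor. Two leaves with such an ancestor conflict. So the union of optimal subsets for the $C_i$ is admissible for $C$, which proves the first claim.

For the second claim, set $B(z)=c_z$ on $C$ and $B(z)=0$ on the other leaves. Extend $B$ upward by taking maxima at $\oplus$-nodes and sums elsewhere. Then $B({\rm root})=\beta(C)$. At each internal node $h$ not belonging to $\oplus$, give action $a$ probability $B(ha)/B(h)$, using the uniform distribution if $B(h)=0$. Let $q_h$ be the product of these probabilities on the path to $h$. Induction from the root gives $B(h)\le\beta(C)q_h$. Finally, $(q_zx_z)_z$ is the distribution of the outcome when $x$ plays against these probabilities. ∎

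The next lemma is the main step. We condition on a few random plays of the game. Either these plays keep eliminating candidate separators, or the surviving candidates are light.

**Lemma 3.7.** *Let $\mu$ be a solution at level at least $m\ge1$, and let $|C|\ge2$. There is a random set $J$ of fewer than $m$ leaves, with $\mu_J>0$, such that*
$$\mathbb E\,\mu^J_z=\mu_z\quad\text{for all }z\in Z,\qquad\quad \mathbb E\min_S\,\langle c,\mu^J\rangle_S\le\frac{\beta(C)\ln s}{m}.$$
*The minimum is over the $\frac12$-separators of $C$.*

*Proof.* Take $\mathcal F$ from Lemma 3.5 and $q$ from Lemma 3.6. Definition 3.1 implies
$$\sum_zq_z\mu_{K+z}=\mu_K\qquad\text{whenever }|K|<m. \tag{2}$$
Let $J_0=\emptyset$. For $t<m$, draw a leaf $z$ with probability $q_z\mu^{J_t}_z$, and set $J_{t+1}=J_t+z$. By (2), these probabilities sum to $1$. Every $J_t$ has $\mu_{J_t}>0$ and is therefore consistent.

If $t+1<m$ and $z'$ is a leaf, then (2) with $K=J_t+z'$ gives
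$$\mathbb E\big[\mu^{J_{t+1}}_{z'}\mid J_t\big]=\sum_z\frac{q_z\,\mu_{J_t+z+z'}}{\mu_{J_t}}=\mu^{J_t}_{z'}.$$
Here leaves with $\mu_{J_t+z}=0$ contribute nothing, because $\mu_{J_t+z+z'}\le\mu_{J_t+z}$. So the first assertion holds for every $J_t$ with $t<m$.

Let $\mathcal F_t$ consist of the members of $\mathcal F$ that are disjoint from $J_t$. It is nonempty by Lemma 3.5. Define
$$e_t=\frac1{|\mathcal F_t|}\sum_{S\in\mathcal F_t}\sum_{z\in S}q_z\mu^{J_t}_z .$$
Then $\mathbb E[\,|\mathcal F_{t+1}|\mid J_t]=(1-e_t)|\mathcal F_t|$. By Jensen's inequality,
$$\mathbb E\big[\ln|\mathcal F_{t+1}|\mid J_t\big]\le\ln|\mathcal F_t|-e_t .$$
Summing over $t$ gives $\sum_{t<m}\mathbb Ee_t\le\ln s$. Choose $t<m$ with $\mathbb Ee_t\le(\ln s)/m$, and set $J=J_t$. Since $c_z\le\beta(C)q_z$ on $C$, the average of $\langle c,\mu^J\rangle_S$ over $S\in\mathcal F_t$ is at most $\beta(C)e_t$. ∎

A *$(\rho,\gamma)$-routine* takes a set $C$ with nonnegative costs on its elements. It returns a $\rho$-separator whose cost is at most $\gamma$ times that of the cheapest $\frac12$-separator. Exhaustive search is a $(\frac12,1)$-routine. Appendix A.2 gives a polynomial-time $(\frac34,\,3+3\ln N)$-routine. The following algorithm uses such a routine and an integer $m$, but does not use the DAG.

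> **Algorithm** $\mathrm{Round}(C,\mu)$
>
> 1. If $|C|\le1$, return $C$.
> 2. For each $J\subseteq Z$ with $|J|<m$ and $\mu_J>0$, run the routine on $C$ with costs $c_z\mu^J_z$, obtaining $S_J$.
> 3. Choose $J$ to maximize $\langle c,\mu^J\rangle_{C\setminus S_J}$.
> 4. Return the union of $\mathrm{Round}(C',\mu^J)$ over the components $C'$ of $G[C\setminus S_J]$.

**Proposition 3.8.** *Let $\frac12\le\rho<1$, $L=\lfloor\log_{1/\rho}N\rfloor$, and $m=\lceil\ell/L\rceil$. Given a $(\rho,\gamma)$-routine and a level-$\ell$ solution $\mu$, the call $\mathrm{Round}(Z,\mu)$ yields a pure plan $x$ with*
$$\langle c,x\rangle_Z\ge\langle c,\mu\rangle_Z-\frac{\gamma L^2\ln s}{\ell}\,\beta(Z).$$
*It uses $N^{O(\ell)}$ operations and calls to the routine.*

*Proof.* Let $\eta=\gamma(\ln s)/m$. We prove the following claim by induction on $j$. If $|C|<\rho^{-(j+1)}$ and $\mu$ has level at least $1+j(m-1)$, then $\mathrm{Round}(C,\mu)$ is a consistent subset of $C$ of weight at least $\langle c,\mu\rangle_C-j\eta\beta(C)$.

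For $|C|\le1$ the claim holds because $\mu_z\le1$. Otherwise $j\ge1$, so Lemma 3.7 applies. Averaging over its random set shows that the set $J$ chosen in Step 3 satisfies
$$\langle c,\mu^J\rangle_{C\setminus S_J}\ge\langle c,\mu\rangle_C-\eta\beta(C).$$
Each component $C'$ has $|C'|<\rho^{-j}$, and $\mu^J$ has level at least $1+(j-1)(m-1)$. By induction and Lemma 3.6, the recursive calls together lose at most
$$(j-1)\eta\sum_{C'}\beta(C')\le(j-1)\eta\beta(C).$$
Different components do not conflict, so the union is consistent. This proves the claim.

Apply it with $C=Z$ and $j=L$. This is allowed because $L(m-1)\le\ell-1$. Since $c\ge0$, any pure strategy that plays to the returned set meets the stated bound. The recursion has at most $N$ calls at each of at most $L+1$ depths. ∎

**Theorem 3.9 (Main Theorem).** *The following hold in every zero-sum extensive-form team game.*

1. *The level-$d$ semidefinite programs, of size $N^{O(d)}$, describe $\mathcal X$ and $\mathcal Y$ exactly. An exact team correlated equilibrium can be computed in time $N^{O(d)}$.*
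2. *For every $\ell\ge1$, a linear program of size $O(N^\ell)$ gives the value of the game to within*
$$\delta=\frac{(\log_2N)^2\,\ln s}{\ell}.$$
*For $0<\varepsilon\le1$, an $\varepsilon$-equilibrium can be computed in time $s^{O(\log^4N/\varepsilon)}$.*

*Both algorithms are deterministic and output explicit distributions over pure strategies. Neither is given $d$, $s$, a decomposition, or a DAG.*

*Proof.* Part 1 is Theorem 3.4, together with the ellipsoid argument in Appendix A.1.

For Part 2, let $(\hat x,\hat y)$ be a saddle point of $u$ on $\mathcal X_\ell\times\mathcal Y_\ell$, with value $v_\ell$. By duality, it is given by a linear program of size $O(N^\ell)$.

For $y\in\mathcal Y_1$, set $c_z=u_zp_zy_z$. Then $\beta(Z)\le1$. Proposition 3.8 with exhaustive search gives $\max_{x\in\mathcal X}u(x-\hat x,y)\ge-\delta$. By the minimax theorem, a single $x\in\mathcal X$ satisfies $u(x-\hat x,y)\ge-\delta$ for all $y\in\mathcal Y_1$. Since $\mathcal Y\subseteq\mathcal Y_\ell$, the value of the game is at least $v_\ell-\delta$. The same argument for $\ominus$, with utilities $1-u_z$, shows that it is at most $v_\ell+\delta$.

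To compute strategies, use the polynomial-time routine instead. The rounding error becomes $\delta'=O(\log^3N\log s/\ell)$. Run online gradient descent with lazy projection on $\mathcal Y_1$. When it proposes $y^t$, round $\hat x$ against $y^t$ to obtain a pure plan $x^t$, and return the loss function $y\mapsto u(x^t-\hat x,y)$. Each incurred loss is at least $-\delta'$.

The diameter and the gradient norms are at most $\sqrt N$, so the regret after $T$ steps is $O(N\sqrt T)$ (Zinkevich 2003). For $T=O(N^2/\varepsilon^2)$, the average $\bar x$ of the $x^t$ therefore satisfies
$$u(\bar x,y)\ge u(\hat x,y)-\delta'-\varepsilon/4\ge v_\ell-\delta'-\varepsilon/4\qquad\text{for all }y\in\mathcal Y_\ell .$$
Compute $\bar y$ symmetrically. Then test, by linear programming, whether
$$\max_{x\in\mathcal X_\ell}u(x,\bar y)-\min_{y\in\mathcal Y_\ell}u(\bar x,y)\le\varepsilon .$$
Passing the test certifies an $\varepsilon$-equilibrium, and the test passes once $\delta'\le\varepsilon/4$. Trying $\ell=1,2,\dots$ thus stops at some $\ell=O(\log^3N\log s/\varepsilon)$. The total time is $N^{O(\ell)}\operatorname{poly}(1/\varepsilon)\le s^{O(\log^4N/\varepsilon)}$. ∎

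## 4 Bounding the Parameters

We now compare $d$ and $s$ with the quantities in earlier bounds.

### 4.1 Arbitrary Decompositions

**Proposition 4.1.** *In any decomposition, $\operatorname{vc}(U)$ is at most $\log_2|X_U|$, and at most the largest number of events in $U$ that can hold together. The team has a strategy DAG of size at most $\sum_U(1+|U|+\deg U)|X_U|$.*

*Proof.* A shattered set $T$ has $2^{|T|}$ feasible patterns, including the all-ones pattern. This gives the first two bounds.

For the DAG, root the decomposition and assign each game leaf to one bag that contains it. Create an observation node $(U,\pi)$ for each $\pi\in X_U$. Its children are the leaves assigned to $U$ that have $\pi_z=1$, and a decision node $(U',\pi_{U\cap U'})$ for each child bag $U'$. That decision node chooses among the $(U',\pi')$ that extend its pattern. A root decision node chooses the pattern of the root bag. By Definition 2.1, derivations correspond exactly to feasible patterns on the union of the bags. Each observation node has one incoming edge and at most $|U|+\deg U$ outgoing edges. ∎

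Thus $s$ is at most a constant times the size bound in the main theorem of Zhang and Sandholm (2022). The team belief DAG is itself a strategy DAG, so $s$ is also at most its size.

### 4.2 Reachable Width and Information Complexity

Suppose the game is timeable. Join two internal nodes of the same depth if both are ancestors of, or members of, a common infoset of the team. The connected components are the *public states*. In the decomposition of Zhang and Sandholm (2022), each bag other than $\{\rm root\}$ consists of a public state $P$ and the children of its nodes. The *reachable width* $w$ is the largest number of nodes of one public state that a pure strategy plays to.

An infoset $I'$ *remembers* $I$ if the paths to all nodes of $I'$ take one common action at $I$. An infoset on the path to $h$, including $h$ itself, is *last* for $h$ if no other infoset on that path remembers it. The *information complexity* $k$ is the largest number of infosets that are last for some node of a single public state.

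**Theorem 4.2.** *Every bag of the public-state decomposition has $\operatorname{vc}(U)\le\min\{w,k\}$.*

*Proof.* Let $T$ be a shattered subset of the bag of $P$. Some pure strategy plays to all of $T$.

Map each element of $T$ to itself if it lies in $P$, and to its parent otherwise. If two elements have the same image, then either they are mutually exclusive or one implies the other. Neither can happen in a shattered set. So the map is injective, and $|T|\le w$.

For an infoset $I$, let $\phi_I$ be the condition that $\sigma$ chooses all the actions that $I$ remembers. Let $\phi_{I,a}$ add the requirement $\sigma(I)=a$. Remembering is transitive, so every infoset on the path to $h$ is last for $h$ or is remembered by one that is. Hence playing to $h\in P$, or to a child of $h$, is a conjunction of one condition $\phi_I$ or $\phi_{I,a}$ for each last infoset $I$ of $h$.

All the conditions of all elements of $T$ can hold together. Those that belong to the same infoset are therefore ordered by implication. For $e\in T$, choose a strategy that plays to all of $T$ except $e$. It violates the condition of $e$ at some last infoset $I(e)$, and it satisfies every condition of the other elements. So $e$ has the unique strongest condition at $I(e)$. The map $e\mapsto I(e)$ is injective, and $|T|\le k$. ∎

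The exponent in Part 1 of Theorem 3.9 is optimal up to a constant factor under the exponential time hypothesis. Let each of $r$ teammates have one infoset, at which she names a vertex of a given $n$-vertex graph. Nature selects a uniformly random pair of teammates to act, and the team wins if their vertices are adjacent. The value is $1$ exactly when the graph has an $r$-clique, and $N=O(r^2n^2)$. The last paragraph of the proof above, applied to the single bag $Z$, gives $d\le r$. An $f(d)N^{o(d)}$ algorithm would then find cliques in time $f'(r)n^{o(r)}$, which the hypothesis excludes (Chen et al. 2006).

## 5 Examples

Each example has one team of two players with perfect recall, and no opponent.

### 5.1 VC Width Much Smaller than the Earlier Parameters

We use the information structure of the e-mail game (Rubinstein 1989). Infosets $I_0,\dots,I_n$ belong alternately to P1 and P2. Nature draws $j\in[n]$ and places the players at $I_{j-1}$ and $I_j$. Each player privately chooses a bit, with P1 moving first. Here $N=7n+1$.

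All of P1's nodes form one public state, and every strategy plays to all of them. So $w,k\ge n/2$, and both earlier constructions list at least $2^{n/2}$ joint actions there.

Now let $U_j$ contain the actions at $I_{j-1}$ and $I_j$, together with the leaves below nature's action $j$. The path $U_1,\dots,U_n$ is a decomposition with $|X_{U_j}|=4$, so $d\le2$. If nature also secretly chooses who moves first, the game is no longer timeable, and the same argument still gives $d\le2$.

### 5.2 A Small Linear Program Where Every DAG Is Large

**Proposition 5.1.** *There are timeable games with $\mathcal X_2=\mathcal X$ and $s=2^{\Omega(N)}$.*

*Proof.* Take a cubic expander on $n$ vertices. Every vertex set whose removal leaves components of size at most $n/2$ has $\Omega(n)$ elements. Nature shows P1 a vertex $v$, and P1 chooses an incident edge $e$. Then P2 sees only $e$ and chooses a bit $a$. The leaves are the triples $(v,e,a)$, and $N=10n+1$. Let $Z_v$ be the set of six leaves below $v$.

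A level-2 solution satisfies $\sum_{z\in Z_v}\mu_z=1$ for every $v$. For an edge $e=vv'$, consider the conflicting leaves $z=(v,e,a)$ and $z'=(v',e,1-a)$. Then
$$\mu_z=\sum_{z''\in Z_{v'}\setminus\{z'\}}\mu_{\{z,z''\}}\le1-\mu_{z'}.$$
Each leaf occurs in exactly one of the equations and exactly one of these inequalities. The constraint matrix is thus the incidence matrix of a bipartite graph, so the nonnegative solutions form an integral polytope. Its integral points select one leaf from each $Z_v$ without conflicts, and hence are pure plans. So $\mathcal X_2=\mathcal X$.

The lower bound follows the method of Korhonen (2021). Let $S$ be a $\frac12$-separator of $Z$, and let $T=\{v:Z_v\cap S\ne\emptyset\}$. For each component of the expander with $T$ removed, the leaves below its vertices are connected in $G[Z\setminus S]$. These components therefore have at most $n/2$ vertices, and $|T|=\Omega(n)$.

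Choose at least $|T|/4$ pairwise nonadjacent vertices of $T$, and one leaf of $S$ below each. These leaves involve disjoint infosets. A uniformly random pure strategy plays to each of them independently with probability $1/6$. It therefore avoids $S$ with probability at most $(5/6)^{\Omega(n)}$. Lemma 3.5 and a union bound give $1\le s\,(5/6)^{\Omega(n)}$. ∎

### 5.3 The Convergence Rate Is Nearly Optimal

**Proposition 5.2.** *Let $1\le D\le r$ and $\ell\ge2Dr$ be integers. There is a game with $N\ge(2\ell)^D$ in which the level-$\ell$ linear program overestimates the value by at least*
$$\frac{Dr}{4\ell}\ \ge\ \frac{\ln N\,\ln s}{80\,\ell\,\ln^2(2\ell)}.$$

*Proof.* Let $M=2\ell$. In each round, nature shows P1 a uniform type $i\in[M]$. P1 either sends a signal in $[r]$ or passes. After a signal, P2 sees the signal and guesses $i$. The game then ends, with payoff $1$ for a correct guess and $0$ otherwise. After a pass, $i$ becomes public and a new round begins. After $D$ passes the payoff is $0$. At most $r$ types can win in any round, so the value is $1-(1-r/M)^D$.

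Let $J$ be a set of at most $\ell$ nodes. In each copy of the round in the tree, the paths to $J$ use at most $\ell$ types. Give these types distinct, uniformly random numbers in $[\ell]$, independently in different copies. A type with number $j\le r$ sends signal $j$ and is guessed correctly. The other types pass. Let $\mu_J$ be the probability that this behavior plays to all of $J$.

Numbering additional types, up to $\ell$ per copy, does not change $\mu_J$. Each constraint of Definition 3.1 involves at most $\ell$ types per copy. All of its terms therefore come from one distribution over pure strategies, so the constraint holds. This solution has value $1-(1-r/\ell)^D$. The gap is
$$\Big(1-\frac r{2\ell}\Big)^D-\Big(1-\frac r\ell\Big)^D\ge\frac{Dr}{2\ell}\Big(1-\frac r\ell\Big)^{D-1}\ge\frac{Dr}{4\ell}.$$

There are at most $M^D$ copies of the round, each with at most $M^3$ nodes, so $N\le M^{4D}$. A DAG for one copy chooses among the $M^r$ strategies of P2, observes the type, and then chooses P1's action. A pass leads to the shared root of the DAG for the next copy, or to a terminal node in the last round. This uses at most $M^{r+3}$ edges per copy, so $s\le M^{D+r+3}\le M^{5r}$. Hence $\ln N\ln s\le20Dr\ln^2M$. ∎

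For $D=r=1$, the game has $N=O(\ell^2)$. It also has $d\le2$: use one bag per type, containing that type's leaves and all of P2's actions. Each event in such a bag fixes actions at no more than the same two infosets, so the argument of Theorem 4.2 applies. The linear hierarchy can thus remain inexact at level $\Omega(\sqrt N)$ in a game of VC width at most $2$. In particular, the semidefinite constraint cannot be dropped from Theorem 3.4.

## 6 Conclusions

A solver can exploit the best decomposition of a team game without finding it. The semidefinite hierarchy does so exactly for tree decompositions, and the linear hierarchy does so approximately for all strategy DAGs. The comparison with earlier methods is as follows.

1. *Advantage:* Timeability is not needed. Exact equilibria take polynomial time whenever the VC width is bounded, a strictly weaker condition than bounded reachable width or bounded information complexity.
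2. *Advantage:* At fixed accuracy, our running time is quasi-polynomial in the size of the best DAG for the game at hand. No such bound holds in the reverse direction.
3. *Disadvantage:* The bound $N^{O(d)}$ is not fixed-parameter tractable. When the team belief DAG is already small, it can be faster, and the methods can be run side by side. We have not tested the relaxations experimentally.
4. *Disadvantage:* Against arbitrary DAGs, our guarantee is approximate. Proposition 5.2 shows that this is unavoidable for the linear hierarchy. We do not know whether some other algorithm finds exact equilibria in time quasi-polynomial in $s$. This would follow if small dynamic programs for independent set forced polylogarithmic neighbor-depth, a possibility raised by Bergougnoux, Korhonen, and Razgon (2023).

## References

- Barak, B.; Raghavendra, P.; and Steurer, D. 2011. Rounding semidefinite programming hierarchies via global correlation. *FOCS*.
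- Bergougnoux, B.; Korhonen, T.; and Razgon, I. 2023. New width parameters for independent set: one-sided-mim-width and neighbor-depth. *WG*. arXiv:2302.10643.
- Bonnet, É.; and Chang, Y. 2026. QPTAS for Max Weight Independent Set in graphs with strongly edge-sublinear separators. arXiv:2610.16025.
- Călinescu, G.; Karloff, H.; and Rabani, Y. 2005. Approximation algorithms for the 0-extension problem. *SIAM J. Comput.*
- Carminati, L.; Zhang, B. H.; Cacciamani, F.; Li, J.; Farina, G.; Gatti, N.; and Sandholm, T. 2026. Efficient representations for team and imperfect-recall equilibrium computation. arXiv:2605.01841.
- Chen, J.; Huang, X.; Kanj, I.; and Xia, G. 2006. Strong computational lower bounds via parameterized complexity. *J. Comput. Syst. Sci.*
- Chudnovsky, M.; Pilipczuk, M.; Pilipczuk, M.; and Thomassé, S. 2020. Quasi-polynomial time approximation schemes for the maximum weight independent set problem in $H$-free graphs. *SODA*.
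- Farina, G.; and Sandholm, T. 2020. Polynomial-time computation of optimal correlated equilibria in two-player extensive-form games with public chance moves and beyond. *NeurIPS*.
- Gimbert, H.; Paul, S.; and Srivathsan, B. 2025. Simplifying imperfect recall games. arXiv:2502.13933.
- Gouveia, J.; Parrilo, P.; and Thomas, R. 2010. Theta bodies for polynomial ideals. *SIAM J. Optim.*
- Grötschel, M.; Lovász, L.; and Schrijver, A. 1988. *Geometric Algorithms and Combinatorial Optimization*. Springer.
- Gurvits, L. 1997. Linear algebraic proofs of VC-dimension based inequalities. *EuroCOLT*.
- Kaneko, M.; and Kline, J. J. 1995. Behavior strategies, mixed strategies and perfect recall. *Int. J. Game Theory*.
- Karlin, A.; Mathieu, C.; and Nguyen, C. T. 2011. Integrality gaps of linear and semi-definite programming relaxations for knapsack. *IPCO*.
- Koller, D.; and Megiddo, N. 1992. The complexity of two-person zero-sum games in extensive form. *Games Econ. Behav.*
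- Korhonen, T. 2021. Lower bounds on dynamic programming for maximum weight independent set. *ICALP*.
- Lasserre, J. B. 2001. Global optimization with polynomials and the problem of moments. *SIAM J. Optim.*
- Leighton, T.; and Rao, S. 1999. Multicommodity max-flow min-cut theorems and their use in designing approximation algorithms. *J. ACM*.
- Littlestone, N. 1988. Learning quickly when irrelevant attributes abound. *Machine Learning*.
- Rubinstein, A. 1989. The electronic mail game. *Amer. Econ. Rev.*
- Sherali, H.; and Adams, W. 1990. A hierarchy of relaxations between the continuous and convex hull representations for zero-one programming problems. *SIAM J. Discrete Math.*
- Smolensky, R. 1997. Well-known bound for the VC-dimension made easy. *Computational Complexity*.
- von Stengel, B.; and Forges, F. 2008. Extensive-form correlated equilibrium: definition and computational complexity. *Math. Oper. Res.*
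- Wainwright, M.; and Jordan, M. 2004. Treewidth-based conditions for exactness of the Sherali–Adams and Lasserre relaxations. Technical report, UC Berkeley.
- Wainwright, M.; and Jordan, M. 2008. *Graphical Models, Exponential Families, and Variational Inference*. Now Publishers.
- Zhang, B. H.; Farina, G.; and Sandholm, T. 2023. Team belief DAG: generalizing the sequence form to team games for fast computation of correlated team max-min equilibria via regret minimization. *ICML*. arXiv:2202.00789.
- Zhang, B. H.; and Sandholm, T. 2022. Team correlated equilibria in zero-sum extensive-form games via tree decompositions. *AAAI*. arXiv:2109.05284.
- Zheng, R.; Sim, R.; and Varvitsiotis, A. 2026. Solving imperfect-recall games via sum-of-squares optimization. arXiv:2602.21722.
- Zinkevich, M. 2003. Online convex programming and generalized infinitesimal gradient ascent. *ICML*.

## A Proofs

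### A.1 Exact Equilibria from the Semidefinite Program

We use three results from Grötschel, Lovász, and Schrijver (1988).

- Given a separation oracle for a convex body, and inner and outer radii, a linear function can be optimized to additive error $\eta$ in time polynomial in the dimension, the encoding lengths, and $\log(1/\eta)$.
- For rational polytopes of bounded encoding complexity, exact optimization and separation are polynomially equivalent.
- With either oracle, a rational point of such a polytope can be written as a convex combination of vertices in polynomial time.

*Writing the program.* Under a uniformly random pure strategy, $\mathbb E[\chi_J\chi_K]$ is zero if $J\cup K$ prescribes two actions at one infoset. Otherwise it is the product of $1/|A(I)|$ over the infosets involved. The linear dependencies among the $\chi_J$ form the kernel of this explicit Gram matrix. Gaussian elimination therefore gives monomial bases of $V_\ell$ and $V_{2\ell}$, each containing $1$, in time $N^{O(\ell)}$.

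Take as variables the values of $\tilde{\mathbb E}$ on the nonconstant basis elements of $V_{2\ell}$. The only constraint is that the matrix $(\tilde{\mathbb E}\chi_{J\cup K})_{J,K}$, indexed by the basis of $V_\ell$, is positive semidefinite.

*Radii.* For $|J|\le\ell$, both $\chi_J$ and $1-\chi_J$ equal their squares, so $0\le\tilde{\mathbb E}\chi_J\le1$. By Cauchy–Schwarz, all the variables lie in $[-1,1]$. The uniform distribution gives a positive definite rational matrix of encoding length $N^{O(\ell)}$, whose least eigenvalue is therefore at least $2^{-N^{O(\ell)}}$. So the feasible set contains a ball of radius $2^{-N^{O(\ell)}}$. Testing semidefiniteness provides a separation oracle.

*Exact optimization over $\mathcal X$.* Let $c$ be an integer objective on the leaves $z_0,\dots,z_{n-1}$, and set $c'_{z_i}=2^nc_{z_i}+2^i$. A pure plan that is optimal for $c'$ is optimal for $c$. For $\ell=1,2,\dots$, compute the maximum of $c'$ over $\mathcal X^+_\ell$ to within $1/4$, and round it to the nearest integer $v$. Read a vector $x\in\{0,1\}^Z$ from the binary digits of $v\bmod 2^n$. Accept if $\langle c',x\rangle_Z=v$ and $x$ comes from a pure strategy. The latter holds exactly when the support of $x$ is a maximal consistent set of leaves.

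An accepted vector is optimal, because the relaxation has value less than $v+1$. By Theorem 3.4, a vector is accepted no later than level $d$.

*The equilibrium.* We can now optimize and separate over $\mathcal X$ and $\mathcal Y$ in time $N^{O(d)}$. This gives a separation oracle for the polytope
$$\{(x,v):x\in\mathcal X,\ \ 0\le v\le u(x,y)\text{ for every pure plan }y\}.$$
Maximizing $v$ gives an optimal plan for $\oplus$, which we decompose into pure plans. The computation for $\ominus$ is symmetric. ∎

### A.2 The Separator Routine

Approximations of this kind are due to Leighton and Rao (1999). We give a short proof using the rounding method of Călinescu, Karloff, and Rabani (2005).

Let $n=|C|\ge2$, and let the vertex costs be $a_v\ge0$. For lengths $\lambda_v\ge0$, let $\Delta(u,v)$ be the least total length of the vertices on a path from $u$ to $v$ in $G[C]$, counting both ends. It is infinite if there is no such path. Minimize $\sum_va_v\lambda_v$ subject to
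$$\sum_v\min\{1,\Delta(u,v)\}\ge n/2\qquad\text{for all }u\in C.$$
With the usual shortest-path variables, this is a linear program of polynomial size. The indicator of any $\frac12$-separator is feasible. For feasible lengths, each ball $B=\{v:\Delta(u,v)\le1/3\}$ satisfies $n/2\le|B|/3+n-|B|$, so $|B|\le3n/4$.

Take optimal lengths. Draw $r$ uniformly from $[0,1/3]$, and independently draw a uniform ordering of $C$. Say that $u$ *qualifies* for $v$ if $\Delta(u,v)-\lambda_v\le r$; in particular, $v$ qualifies for itself. The *center* of $v$ is the first qualifying $u$ in the ordering. Put $v$ in $S$ if its center $u$ has $\Delta(u,v)>r$.

If $v,v'\notin S$ are adjacent, the center of each qualifies for the other, so their centers coincide. Every component of $G[C\setminus S]$ therefore lies in one ball, and $S$ is a $\frac34$-separator.

Fix $v$, and sort the possible centers by their distance to $v$. The $i$th one can put $v$ in $S$ only if $r$ falls in a given interval of length $\lambda_v$ and it precedes the $i-1$ closer ones in the ordering. This has probability at most $3\lambda_v/i$. The expected cost of $S$ is thus at most $(3+3\ln n)\sum_va_v\lambda_v$.

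Finally, the procedure can be made deterministic. Only $O(n^2)$ values of $r$ need to be tried. Given $r$ and a prefix of the ordering, a vertex that has no center yet enters $S$ with probability equal to the fraction of its qualifying vertices at distance more than $r$. The method of conditional expectations then finds an ordering whose cost is at most the expectation. ∎
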